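\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}_m}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Zb}{\overline{\mathbb Z}}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}

\begin{document}

\title{Cohomological divisibility and Gauss sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esnault and Katz proved that the power of $q$ which, by Ax and Katz,
divides the number of solutions of a system of equations over $\F_q$
also divides each Frobenius eigenvalue on the compactly supported
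$\ell$-adic cohomology of the solution set. We show that this follows
directly from Ax's computation with Gauss sums, once one knows that
divisibility of an $\ell$-adic complex on a torus can be tested on its
Mellin transforms. The proof uses no Lefschetz theorem, no duality
beyond curves, and no hyperplane sections. It does not assume the
Ax--Katz theorem, which is a corollary.
\end{abstract}
\maketitle

\section{Introduction}

In 1964, Ax \cite{Ax} sharpened the theorem of Chevalley and Warning by
expanding an additive character of $k=\F_q$ in multiplicative
characters, and applying Stickelberger's theorem to the Gauss sums which
appear as coefficients. The optimal result for systems is due to Katz
\cite{Ka}: the number of common zeros in $k^n$ of polynomials of degrees
$d_1,\ldots,d_r\ge1$ is a multiple of $q^\mu$, where
\begin{equation}\label{mu}
\mu=\mu(n;d_1,\ldots,d_r):=
\max\Bigl(0,\Bigl\lceil\frac{n-\sum_i d_i}{\max_i d_i}\Bigr\rceil\Bigr).
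\end{equation}
Wan \cite{Wa} later obtained Katz's theorem by Ax's method, and Adolphson
and Sperber \cite{AS} derived it from an estimate for exponential sums.

A point count is an alternating sum of traces of Frobenius, and
eigenvalues from different cohomological degrees may cancel in it.
Deligne asked whether divisibility of the counts nevertheless reflects
divisibility of all the eigenvalues. For the bound \eqref{mu}, Esnault
and Katz \cite{EK} showed that it does. They reduce to the complement of
a hypersurface, which is smooth and affine. Artin's vanishing theorem and
Poincar\'e duality dispose of the low degrees. Deligne's weak Lefschetz
theorem for a general hyperplane \cite[Appendix]{KaACT}, with induction
on $n$, handles the high degrees. The Ax--Katz theorem then settles the
one degree which is left.

Esnault and Wan \cite{EW}, Rai and Shuddhodan \cite{RS}, and Wan and Zhang
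\cite{WZ2} have improved the bound in particular degrees, taking the
theorem of \cite{EK} as their starting point. For rigid cohomology, Wan
and Zhang \cite{WZ1} obtain divisibility directly from Dwork's complexes,
by a method which does not apply to $\ell$-adic cohomology.

In this note we show that Ax's original computation already proves the
$\ell$-adic theorem. Its first step, Fourier inversion on $k^\times$,
loses nothing $p$-adically, since $q-1$ is prime to $p$. Our observation
(Proposition \ref{mellin}) is that this remains true for a complex on
$\G$, one cohomology sheaf at a time. Two different cohomology sheaves can
interact only through an $H^2_c$, and an $H^2_c$ carries a spare factor of
$q$. Thus cancellation never has to be excluded by a vanishing theorem.
Apart from base change, the K\"unneth formula and excision, we need only
the cohomology of sheaves on the line, with its trace formula, and
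Stickelberger's theorem.

Most of the ingredients are old. The spare factor of $q$ is familiar from
Deligne's integrality theorem \cite{DeInt}. The calculation in
\ref{ss:gauss} and \ref{ss:end} is that of \cite{Ax}, \cite{AS} and
\cite{Wa}, written for sheaves. Mellin inversion combined with
Stickelberger's theorem is used by Katz \cite{KaG2}, and by Katz,
Rojas-Le\'on and Tiep \cite{KRT}, to test the integrality of trace
functions of local systems. What is new, to our knowledge, is the passage
to arbitrary complexes, and the resulting proof.

The main theorem is proved in Section \ref{sec:proof}. Sections
\ref{sec:high} and \ref{sec:proj} recover the complements given in
\cite{EK}, again from the cohomology of the line.

\section{Statement of results: the affine case}

Let $k=\F_q$ have characteristic $p$, and let $\ell\ne p$ be a prime. All
cohomology is taken over $\overline k$, with coefficients in $\Ql$ unless
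others are shown. Eigenvalues are those of the geometric Frobenius. We
write $\Zb\subset\Ql$ for the ring of algebraic integers.

Let $n\ge0$ and $d_1,\ldots,d_r\ge1$, and let
$f_i\in k[x_1,\ldots,x_n]$ have degree at most $d_i$; we allow $f_i=0$.
Let $g_1,\ldots,g_R$ be any products $g_j=\prod_if_i^{a_{i,j}}$ with
$a_{i,j}\ge0$, and put
\begin{equation}\label{X}
X:=\{g_1=\cdots=g_R=0\}\subset\A^n.
\end{equation}
The main theorem is the following, with $\mu$ as in \eqref{mu}.

\begin{thm}[{\cite[Theorem 2.1]{EK}}]\label{main}
For all $i$, the eigenvalues on $H^i_c(X)$ lie in $q^\mu\Zb$.
\end{thm}

The only eigenvalue on $H^*_c(\A^n)$ is $q^n$, and $\mu\le n$. So by
excision an equivalent statement is

\begin{thm}\label{open}
For all $i$, the eigenvalues on $H^i_c(\A^n\setminus X)$ lie in
$q^\mu\Zb$.
\end{thm}

Above the middle degree one can say more. Put
\begin{equation}
\mu_j(n):=j+\mu(n-j;d_1,\ldots,d_r).
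\end{equation}

\begin{thm}[{\cite[Theorem 2.3]{EK}}]\label{high}
For all $j\ge0$, the eigenvalues on $H^{n+j}_c(\A^n\setminus X)$ lie in
$q^{\mu_j(n)}\Zb$.
\end{thm}

\section{The proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Divisible complexes}
Sheaves are constructible $\Ql$-sheaves, and complexes are objects of
$D^b_c$. Let $m\ge0$ be an integer. Call a complex on a $k$-scheme $S$
\emph{$m$-divisible} if, for each finite extension $k'/k$ and each point
of $S(k')$, the eigenvalues of the Frobenius of $k'$ on the stalks of all
its cohomology sheaves lie in $|k'|^m\Zb$. This includes Frobenius
modules, as the case $S=\operatorname{Spec}k$. The property is insensitive
to finite extension of $k$. It passes to subquotients of sheaves, and from
any two terms of a distinguished triangle to the third. We recall three
standard facts.

\smallskip
(A) \emph{A sheaf is $m$-divisible if its Frobenius trace at each
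$k'$-point lies in $|k'|^m\Zb$, for every $k'$.}

Indeed, let the $\beta_i$ be the eigenvalues at such a point, divided by
$|k'|^m$. All their power sums lie in $\Zb$, so they are algebraic. For
any non-archimedean absolute value, the power series of
$\sum_i\beta_iT/(1-\beta_iT)$ converges for $|T|<1$. This rational
function therefore has no pole there, and $|\beta_i|\le1$.

\smallskip
(B) \emph{If $\sF$ is an $m$-divisible sheaf on $C=\A^1$ or $\G$, then
$H^2_c(C,\sF)$ is $(m+1)$-divisible.}

Indeed, $H^2_c(C,\sF)$ is the space of geometric coinvariants of
$\sF_t(-1)$, for any point $t$ at which $\sF$ is lisse.

\smallskip
(C) (Deligne \cite{DeInt}) \emph{If $\pi$ is a coordinate projection of a
product of copies of $\A^1$ and $\G$, then $R\pi_!$ preserves
$0$-divisibility.}

It is enough to treat $H^*_c(C,\sF)$ for a sheaf $\sF$ on the line $C$.
The group $H^0_c$ lies in a finite sum of stalks, and (B) covers $H^2_c$.
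The trace formula and (A) then cover $H^1_c$.

\smallskip
Fix a nontrivial additive character $\psi$ of $k$. We write $\sL_\psi(f)$
for the Artin--Schreier sheaf with trace function $\psi\circ f$, and
$\sL_\chi$ for the Kummer sheaf of a character $\chi$ of the rational
points of a split torus. Extension of the ground field composes $\psi$
with the trace and $\chi$ with the norm. The cohomology of these sheaves
on the line is computed in \cite{DeST}.

\subsection{Mellin inversion}

\begin{prop}\label{mellin}
Let $K$ be a $0$-divisible complex on $T=\G^N$. Suppose that
$R\Gamma_c(T,K\otimes\sL_\chi)$ is $m$-divisible over $k'$, for every
finite extension $k'/k$ and every character $\chi$ of $T(k')$. Then $K$ is
$m$-divisible.
\end{prop}

\begin{proof}
Suppose first that $N=1$. By induction on $m$, we may assume that $m\ge1$
and that $K$ is $(m-1)$-divisible. Fix $k'$ and $\chi$, and consider
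\begin{equation}
E_2^{a,b}=H^a_c(\G,\sH^b(K)\otimes\sL_\chi)\ \Rightarrow\
H^{a+b}_c(\G,K\otimes\sL_\chi).
\end{equation}
Here $0\le a\le2$, so the only differentials are the maps
$d_2:E_2^{0,b}\to E_2^{2,b-1}$. Their targets are $m$-divisible by (B).
Their kernels, and the terms $E_2^{1,b}$, are subquotients of the
abutment. Hence every $E_2^{a,b}$ is $m$-divisible.

Let $\tau:k'^\times\to\Zb$ be the trace function of the single sheaf
$\sH^b(K)$. By the trace formula,
\begin{equation}
\sum_{t\in k'^\times}\chi(t)\tau(t)\in|k'|^m\Zb\qquad\text{for all }\chi.
\end{equation}
By orthogonality of characters, $(|k'|-1)\tau(t)\in|k'|^m\Zb$ for all $t$.
As $|k'|-1$ is prime to $p$, we get $\tau(t)\in|k'|^m\Zb$, and (A)
applies.

For $N>1$, write $T=T'\times\G$. Given a character $\chi'$ of $T'(k')$,
the complex $R\mathrm{pr}_{2!}(K\otimes\sL_{\chi'})$ on $\G/k'$ is
$0$-divisible by (C), and it inherits the hypothesis of the proposition.
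So its stalks $R\Gamma_c(T'\times\{t\},K\otimes\sL_{\chi'})$ are
$m$-divisible. Since $k'$ and $\chi'$ are arbitrary, the restriction of
$K$ to each slice $T'\times\{t\}$ satisfies the hypothesis, and we
conclude by induction on $N$.
\end{proof}

\subsection{Letting the coefficients vary}
The set $X$ is a finite union of sets $Z_I=\{f_i=0,\ i\in I\}$, and
$Z_I\cap Z_J=Z_{I\cup J}$. By the Mayer--Vietoris sequence and induction
on the number of sets in the union, it is enough to treat one $Z_I$.
Replacing the unused $f_i$ by $0$, we may assume that
$X=\{f_1=\cdots=f_r=0\}$.

Take coordinates $z=(x_1,\ldots,x_n,y_1,\ldots,y_r)$ on $\A^{n+r}$, and
expand in monomials:
\begin{equation}
\sum_iy_if_i(x)=\sum_{w\in W}a_wz^w,\qquad a_w\in k^\times.
\end{equation}
Put $T=\G^W$, let $\pi:T\times\A^{n+r}\to T$ be the projection, and define
\begin{equation}
K:=R\pi_!\,\sL_\psi\Bigl(\sum_wt_wz^w\Bigr).
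\end{equation}
This complex is $0$-divisible by (C). Its stalk at $t=(a_w)$ is
$R\Gamma_c(X)(-r)[-2r]$, because integration over $y$ gives zero off $X$,
while $\sL_\psi(\sum y_if_i)$ is constant on $X\times\A^r$. So it suffices
to show that $K$ is $(\mu+r)$-divisible.

We apply Proposition \ref{mellin}, renaming $k'$ as $k$. Fix a character
$\chi=(\chi_w)$ of $T(k)$. The eigenvalues $\alpha$ on
$H^*_c(T,K\otimes\sL_\chi)$ lie in $\Zb$ by (C). Thus what we must prove
is that
\begin{equation}\label{goal}
v(\alpha)\ge\mu+r
\end{equation}
for each valuation $v$ of $\Zb$ above $p$, normalized by $v(q)=1$.
Integrating first over the $t_w$, we obtain from the K\"unneth formula
\begin{equation}\label{kunneth}
R\Gamma_c(T,K\otimes\sL_\chi)=
R\Gamma_c\Bigl(\A^{n+r},\bigotimes_w(z^w)^*G_{\chi_w}\Bigr).
\end{equation}
Here, for a character $\rho$ of $k^\times$, the complex $G_\rho$ on the
$u$-line $\A^1$ is obtained by integrating
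$\sL_\psi(tu)\otimes\sL_\rho(t)$ over $t\in\G$.

\subsection{Gauss sums}\label{ss:gauss}
Write $q=p^\nu$. For $x>0$, let $\langle x\rangle$ be the representative
of $x$ modulo $\Z$ in $(0,1]$, and put $\langle0\rangle=0$. Set
\begin{equation}
\sigma(e):=\frac1\nu\sum_{h=0}^{\nu-1}
\Bigl\langle\frac{p^he}{q-1}\Bigr\rangle\qquad(0\le e\le q-1).
\end{equation}
Let $\omega$ be the Teichm\"uller character of $k^\times$ attached to $v$.
Stickelberger's theorem \cite[\S6.2]{Wash} says that, for $0<e<q-1$, the
Gauss sum $\sum_{t\ne0}\omega(t)^{-e}\psi(t)$ has valuation $\sigma(e)$.

For $e>0$, let $\sM^e$ be $\sL_\omega^{\otimes e}$ extended by zero to
$\A^1$, and let $\sM^0$ be the constant sheaf on $\A^1$. Write
$\sM^e\{\gamma\}$ for $\sM^e$ tensored with a line on which Frobenius acts
by $\gamma$.

\begin{lem}\label{gauss}
Each $G_\rho$ is a successive extension of shifts of sheaves
$\sM^e\{\gamma\}$, with $0\le e\le q-1$ and $v(\gamma)\ge\sigma(e)$.
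\end{lem}

\begin{proof}
Let $\rho=\omega^{-e}$ with $0<e<q-1$. The stalk of $G_\rho$ at $u=0$
vanishes. For $u\ne0$, the substitution $t\mapsto t/u$ gives
$G_\rho=\sM^e\{\gamma\}[-1]$, where $-\gamma$ is the Gauss sum above.

Let $\rho=1$. Integration over all $t\in\A^1$ gives $\delta_0(-1)[-2]$,
where $\delta_0$ is the skyscraper at $u=0$, and the fibre $t=0$ gives
$\sM^0$. As $\delta_0=\sM^0/\sM^{q-1}$, excision builds $G_1$ from shifts
of $\sM^0\{1\}$, $\sM^0\{q\}$ and $\sM^{q-1}\{q\}$. Finally, $\sigma(0)=0$
and $\sigma(q-1)=1$.
\end{proof}

\subsection{End of the proof}\label{ss:end}
By \eqref{kunneth} and Lemma \ref{gauss}, our $\alpha$ is an eigenvalue on
the cohomology of some sheaf $\bigotimes_w(z^w)^*\sM^{e_w}\{\gamma_w\}$
with $v(\gamma_w)\ge\sigma(e_w)$. Apart from the constant twist by
$\prod\gamma_w$, this sheaf is the external product of the $\sM^c$, where
$c$ runs over the coordinates of the vector $\sum e_ww$. Now
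$H^*_c(\A^1,\sM^c)$ vanishes unless $q-1$ divides $c$. If it does, the
eigenvalues are $1$ and $q$ when $c>0$, and $q$ alone when $c=0$. By the
K\"unneth formula, it follows that
\begin{equation}\label{val}
\sum_we_ww\in(q-1)\Z^{n+r}\qquad\text{and}\qquad
v(\alpha)\ge\delta+\sum_w\sigma(e_w),
\end{equation}
where $\delta$ is the number of zero coordinates of $\sum e_ww$.

Fix $h$, and put $u_w=\langle p^he_w/(q-1)\rangle$. By \eqref{val},
\[
\sum_wu_ww=(b_1,\ldots,b_n,c_1,\ldots,c_r)
\]
is a vector of non-negative integers. Exactly $\delta$ of them vanish,
since $u_w=0$ if and only if $e_w=0$. Each $z^w$ is some $y_i$ times a
monomial in $x$ of degree at most $d_i$. Therefore $\sum u_w=\sum c_i$ and
$\sum b_j\le\sum d_ic_i$. Let $\delta'$ be the number of $b_j$ which
vanish, and consider the non-negative integer
$m=\delta'+\sum_i\max(c_i-1,0)$. Then
\begin{equation}
n\le\delta'+\sum_jb_j\le\delta'+\sum_id_ic_i\le\sum_id_i+m\max_id_i,
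\end{equation}
so $m\ge\mu$. Hence
\begin{equation}
\delta+\sum_wu_w=\delta'+\sum_i\max(c_i,1)=m+r\ge\mu+r.
\end{equation}
Averaging over $h$ and using \eqref{val}, we obtain \eqref{goal}. This
proves Theorems \ref{main} and \ref{open}. \qed

\section{The proof of Theorem \ref{high}}\label{sec:high}

As in \cite{EK}, the gain above the middle degree comes from a Gysin
surjection. That surjection is known; see \cite{Es}, and \cite{RS},
\cite{WZ2} for more general forms. We derive it here from a weak form of
generic vanishing for the Fourier transform (cf.\ \cite{KL}, \cite{Br}),
which can be checked one variable at a time. We give the empty set
dimension $-\infty$.

\begin{lem}\label{vanish}
Let $K$ be a complex on $\A^n$ with
$\dim\operatorname{Supp}\sH^b(K)\le s-b$ for all $b$. There is a linear
form $\lambda=\sum\lambda_jx_j$, with all $\lambda_j\in\overline k^\times$,
such that $H^i_c(\A^n,K\otimes\sL_\psi(\lambda))=0$ for $i>s$.
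\end{lem}

\begin{proof}
Let $\pi:\A^n\to\A^{n-1}$ forget $x_n$. By induction on $n$, it is enough
to find $\lambda_n\ne0$ for which $R\pi_!(K\otimes\sL_\psi(\lambda_nx_n))$
satisfies the same support condition. So let $\sF$ be a sheaf whose
support has closure $S$. We claim that, for all but finitely many
$\lambda_n$, the support of $R^a\pi_!(\sF\otimes\sL_\psi(\lambda_nx_n))$
has dimension at most $\dim S-a$.

For $a=0$ this is clear. For $a=1,2$, the support lies in the closed set
$B$ of points whose whole fibre is contained in $S$, and
$\dim B\le\dim S-1$. The stalk of $R^2\pi_!$ at a geometric generic point
$\eta$ of $B$ vanishes unless $\sL_\psi(-\lambda_nx_n)$ is a quotient of
$\sF$ on a dense open subset of the line $\pi^{-1}(\eta)$. These rank one
sheaves are pairwise non-isomorphic, so only finitely many $\lambda_n$ are
excluded. For the others, $R^2\pi_!$ has nowhere dense support in $B$.
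\end{proof}

\begin{lem}\label{gysin}
Let $U\subset\P^N$ be open, with $N\ge1$. After a finite extension of $k$,
there is a hyperplane $H$, not a coordinate hyperplane, such that
$H^i_c(U)$ is a quotient of the Frobenius module
$H^{i-2}_c(U\cap H)(-1)$ for all $i>N$.
\end{lem}

\begin{proof}
Let $L\subset U\times\A^{N+1}$ be the tautological line bundle. The
complement of its zero section is the punctured cone $U^*\subset\A^{N+1}$
over $U$. For any linear form $\lambda$, integration along the fibres of
$L$ gives
$H^i_c(L,\sL_\psi(\lambda))=H^{i-2}_c(U\cap\{\lambda=0\})(-1)$. So the
excision sequence for the zero section reads
\begin{equation}\label{cone}
H^{i-2}_c(U\cap\{\lambda=0\})(-1)\to H^i_c(U)\to
H^{i+1}_c(U^*,\sL_\psi(\lambda)).
\end{equation}
Choose $\lambda$ by Lemma \ref{vanish}, applied with $s=N+1$ to the
constant sheaf on $U^*$ extended by zero. The last term then vanishes for
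$i>N$.
\end{proof}

We now prove Theorem \ref{high} by induction on $j$. The case $j=0$ is
contained in Theorem \ref{open}, and for $j>n$ the group is zero. For
$1\le j\le n$, apply Lemma \ref{gysin} to
$U=\A^n\setminus X\subset\P^n$. Then $H\cap\A^n\cong\A^{n-1}$, and the
restrictions of the $f_i$ to it have degree at most $d_i$. The group
$H^{n+j}_c(U)$ is a quotient of $H^{(n-1)+(j-1)}_c(U\cap H)(-1)$, and
$1+\mu_{j-1}(n-1)=\mu_j(n)$. \qed

\section{The projective case}\label{sec:proj}

Assume now that $n\ge1$, that each $f_i$ is a form of degree $d_i$
(possibly zero), and that no $g_j$ is the empty product. Then $0\in X$,
and $X$ is the cone over a closed subscheme
$X^{\rm proj}\subset\P^{n-1}$.

\begin{thm}[{cf.\ \cite[Theorem 4.1]{EK}}]\label{proj}
Let $U=\P^{n-1}\setminus X^{\rm proj}$.
\begin{itemize}
\item[1)] For all $i$, the eigenvalues on $H^i_c(U)$ lie in $q^\mu\Zb$.
\item[2)] For all $j\ge0$, the eigenvalues on $H^{n-1+j}_c(U)$ and on
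$H^{n+j}_c(U)$ lie in $q^{\mu_j(n)}\Zb$.
\end{itemize}
\end{thm}

\begin{proof}
Here $U^*=\A^n\setminus X$. With $\lambda=0$, the sequence \eqref{cone}
becomes
\[
H^{i-2}_c(U)(-1)\to H^i_c(U)\to H^{i+1}_c(\A^n\setminus X).
\]
So 1) follows from Theorem \ref{open} by induction on $i$. For 2), the
case $j=0$ is contained in 1), and the groups vanish for $j>n-1$. For
$1\le j\le n-1$, Lemma \ref{gysin} makes $H^{n-1+j}_c(U)$ a quotient of
$H^{(n-2)+(j-1)}_c(U\cap H)(-1)$, with $H\cong\P^{n-2}$, and induction on
$j$ applies as before. The assertion on $H^{n+j}_c(U)$ follows, because
$\mu_{j+1}(n)\ge\mu_j(n)$.
\end{proof}

\section{Concluding remarks}

\subsection{Concordance}
If $d_1$ is the largest of the degrees, then
\[
\mu(n+1;d_1,\ldots,d_r)=
\max\bigl(0,\lfloor(n-d_2-\cdots-d_r)/d_1\rfloor\bigr).
\]
So Theorem \ref{proj}, taken in $n+1$ variables, contains the statement
about $\P^n$ announced in the abstract of \cite{EK}.

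\subsection{Point counts}
No congruence for numbers of points was assumed above. The trace formula
and Theorem \ref{main} give $q^\mu\mid\#X(k)$. This is the Ax--Katz
theorem, in the form for products due to del Angel which is recalled in
\cite[\S1]{EK}.

\subsection{Scope of the method}
Proposition \ref{mellin} needs a family over a torus, and information
about all of its twists. It therefore does not answer Deligne's question
for an arbitrary variety. We also make no claim about the Hodge-theoretic
analogue treated in \cite[\S5.3]{EK}.

\begin{thebibliography}{99}

\bibitem{AS} A. Adolphson, S. Sperber, \emph{$p$-adic estimates for
exponential sums and the theorem of Chevalley--Warning}, Ann. Sci. \'Ecole
Norm. Sup. \textbf{20} (1987), 545--556.

\bibitem{Ax} J. Ax, \emph{Zeroes of polynomials over finite fields}, Amer.
J. Math. \textbf{86} (1964), 255--261.

\bibitem{Br} J.-L. Brylinski, \emph{Transformations canoniques, dualit\'e
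projective, th\'eorie de Lefschetz, transformations de Fourier et sommes
trigonom\'etriques}, Ast\'erisque \textbf{140--141} (1986), 3--134.

\bibitem{DeInt} P. Deligne, \emph{Th\'eor\`emes d'int\'egralit\'e}, SGA 7
II, Expos\'e XXI, \S5, Lecture Notes in Math. \textbf{340}, Springer, 1973.

\bibitem{DeST} P. Deligne, \emph{Applications de la formule des traces aux
sommes trigonom\'etriques}, SGA $4\frac12$, Lecture Notes in Math.
\textbf{569}, Springer, 1977.

\bibitem{Es} H. Esnault, \emph{Eigenvalues of Frobenius acting on the
$\ell$-adic cohomology of complete intersections of low degree}, C. R.
Math. Acad. Sci. Paris \textbf{337} (2003), 317--320.

\bibitem{EK} H. Esnault, N. M. Katz, \emph{Cohomological divisibility and
point count divisibility}, Compositio Math. \textbf{141} (2005), 93--100;
arXiv:math/0305127.

\bibitem{EW} H. Esnault, D. Wan, \emph{Divisibility of Frobenius
eigenvalues on $\ell$-adic cohomology}, arXiv:2201.06013.

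\bibitem{Ka} N. M. Katz, \emph{On a theorem of Ax}, Amer. J. Math.
\textbf{93} (1971), 485--499.

\bibitem{KaACT} N. M. Katz, \emph{Affine cohomological transforms,
perversity, and monodromy}, J. Amer. Math. Soc. \textbf{6} (1993),
149--222.

\bibitem{KaG2} N. M. Katz, \emph{$G_2$ and hypergeometric sheaves}, Finite
Fields Appl. \textbf{13} (2007), 175--223.

\bibitem{KL} N. M. Katz, G. Laumon, \emph{Transformation de Fourier et
majoration de sommes exponentielles}, Publ. Math. IH\'ES \textbf{62}
(1985).

\bibitem{KRT} N. M. Katz, A. Rojas-Le\'on, P. H. Tiep, \emph{Rigid local
systems with monodromy group the Conway group $\mathrm{Co}_3$},
arXiv:1810.04587.

\bibitem{RS} A. Rai, K. V. Shuddhodan, \emph{Perverse filtrations via
Brylinski--Radon transformations}, arXiv:2309.13973.

\bibitem{Wa} D. Wan, \emph{An elementary proof of a theorem of Katz},
Amer. J. Math. \textbf{111} (1989), 1--8.

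\bibitem{WZ1} D. Wan, D. Zhang, \emph{Revisiting Dwork cohomology:
visibility and divisibility of Frobenius eigenvalues in rigid cohomology},
arXiv:2207.12633.

\bibitem{WZ2} D. Wan, D. Zhang, \emph{Hodge and Frobenius colevels of
algebraic varieties}, arXiv:2309.16290.

\bibitem{Wash} L. C. Washington, \emph{Introduction to cyclotomic fields},
2nd ed., Graduate Texts in Math. \textbf{83}, Springer, 1997.

\end{thebibliography}

\end{document}
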